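\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Sharp bounds in the Erd\H{o}s--Hajnal problem for rainbow triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fox, Grinshpun, and Pach determined, up to a constant factor, how large a set using at most $s$ colors must appear in every $r$-coloring of the edges of $K_n$ with no rainbow triangle. We determine the constant factor, in terms of two-color Ramsey numbers, for all fixed $r$ and $s$ except when $s=r-1\geq 3$. For $r=3$ and $s=2$, the answer is asymptotically $n^{1/3}$ times the least product of the clique and independence numbers of a graph on $n^{1/3+o(1)}$ vertices. In particular, it lies between $(1/36-o(1))n^{1/3}\log^2n$ and $(3/8+o(1))n^{1/3}\log^2n$. We also prove their conjecture on monochromatic cliques up to a factor $C^r$ when $r$ is even, and up to a further factor polynomial in the order of the clique when $r$ is odd. Finally, for fixed $s$ we solve the problem for an arbitrary number of colors, up to a constant factor in the exponent. The proofs combine a weighted Ramsey's theorem in the form of a Kraft inequality with an identity for a random vertex in Gallai's decomposition.
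\end{abstract}

\section{Introduction}

Let $\omega(G)$ and $\alpha(G)$ be the clique number and independence number of a graph $G$. Among nonempty graphs with at least $x$ vertices, let $h(x)$ be the least value of $\max(\omega,\alpha)$ and let $\rho(x)$ be the least value of $\omega\alpha$. The classical bounds of Erd\H{o}s and Szekeres \cite{ES} and of Erd\H{o}s \cite{E} on the Ramsey numbers $R(p,q)$ give, for integers $k\geq2$,
\begin{equation}\label{classical}
\tfrac14\log^2k\leq\rho(k)\leq h(k)^2\leq4\log^2k;
\end{equation}
see \cite[Lemma 4.1]{FGP} for the first inequality. Brada\v{c} \cite[Theorem 1.4]{B} recently proved that $R(k,ck)\geq2^{(1-1/(2c))k}$ for fixed $c>1$ and large $k$. The choice $c=3/2$ gives
\begin{equation}\label{bradac}
\rho(k)\leq\left(\tfrac{27}{8}+o(1)\right)\log^2k.
\end{equation}

Erd\H{o}s and Hajnal \cite{EH} conjectured that forbidding an induced subgraph forces a clique or independent set of polynomial order, and they proposed an analogue for more colors. Hajebi \cite{Haj} has now disproved the analogue. It fails even for a rainbow triangle, provided a fourth color is available. The situation is different for \emph{Gallai colorings}, the edge-colorings of complete graphs in which no triangle has three distinct colors.

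Let $g_{r,s}(n)$ be the largest $g$ such that every Gallai coloring of $K_n$ with colors from $[r]=\{1,\ldots,r\}$ has a set of $g$ vertices using at most $s$ colors. Settling a conjecture of Hajnal, Fox, Grinshpun, and Pach \cite{FGP} proved that $g_{3,2}(n)=\Theta(n^{1/3}\log^2n)$. Their constants are $2^{-32775}$ in the lower bound and $4/9+o(1)$ in the upper bound. Later work has treated a variant for the chromatic number \cite{W}, the dependence on the number of colors \cite{LBW}, and exact values in small cases (see, e.g., \cite{AABD}), but to our knowledge these bounds have not been improved. Our first result identifies the constant.

\begin{theorem}\label{three}
There is a constant $C$ such that, with $L=\log^Cn$,
$$(1-o(1))\,n^{1/3}\rho(n^{1/3}/L)\leq g_{3,2}(n)\leq(1+o(1))\,n^{1/3}\rho(n^{1/3}L).$$
In particular, $(1/36-o(1))n^{1/3}\log^2n\leq g_{3,2}(n)\leq(3/8+o(1))n^{1/3}\log^2n$.
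\end{theorem}

The second assertion follows from the first by \eqref{classical} and \eqref{bradac}. The remaining gap between $1/36$ and $3/8$ is exactly the gap in our knowledge of two-color Ramsey numbers. The upper bound comes from lexicographic products, as in \cite{FGP}. The lower bound starts, as theirs does, from Gallai's structure theorem \cite{G}, which we use in the form given in \cite{GS}.

\begin{lemma}\label{gallai}
The vertex set of a Gallai coloring with at least two vertices has a partition into at least two parts such that any two parts are joined in a single color, and at most two colors occur between parts.
\end{lemma}

Iterating the lemma gives a tree whose leaves are the vertices. The argument in \cite{FGP} is an induction on this tree, and it gives up constant factors in the size of the set it finds. We instead follow a random vertex down the tree and show that, typically, its path looks like a path in a product coloring. The losses in this comparison affect only the number of vertices in each factor of the product, where a polylogarithmic loss is harmless.

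The same argument works with more colors. Throughout, put
$$\theta=\binom s2\Big/\binom r2.$$
The general theorem of \cite{FGP} says that $g_{r,s}(n)=\Theta(n^\theta\log^{c_{r,s}}n)$ for fixed $s<r$. Here $c_{r,1}=1$ and $c_{r,s}=s(r-s)$ for $2\leq s\leq r-2$, while $c_{r,r-1}$ is $1$ for even $r$ and $1+3/r$ for odd $r$. The following result contains Theorem \ref{three}.

\begin{theorem}\label{main}
Fix $r$ and $s$ with $2\leq s\leq r-2$ or $(r,s)=(3,2)$. There is a constant $C$ such that, with $N=n^{1/\binom r2}$ and $L=\log^Cn$,
$$(1-o(1))\,n^\theta\rho(N/L)^{s(r-s)/2}\leq g_{r,s}(n)\leq(1+o(1))\,n^\theta\rho(NL)^{s(r-s)/2}.$$
\end{theorem}

Adding an isolated or a dominating vertex shows that $\rho(k+1)\leq\rho(k)+\sqrt{\rho(k)}$. Thus the theorem can be written as $g_{r,s}(n)=(1+o(1))n^\theta\rho(N^{1+o(1)})^{s(r-s)/2}$. We do not know that $\rho(NL)\sim\rho(N)$ for all $n$, but this does not affect the leading constant.

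\begin{corollary}\label{limits}
For $r$ and $s$ as in Theorem \ref{main},
$$\liminf_{n\to\infty}\frac{g_{r,s}(n)}{n^\theta\log^{s(r-s)}n}=\left(\binom r2^{-2}\liminf_{k\to\infty}\frac{\rho(k)}{\log^2k}\right)^{s(r-s)/2},$$
and the same holds with $\limsup$ on both sides. Moreover, $g_{r,s}(n)=(1+o(1))n^\theta\rho(N)^{s(r-s)/2}$ provided $\lfloor\log n\rfloor$ avoids a certain set of integers of density zero.
\end{corollary}

For $s=r-1\geq3$ our bounds fall short of matching.

\begin{theorem}\label{exceptional}
Fix $r\geq4$, and let $\tau=0$ if $r$ is even and $\tau=3$ if $r$ is odd. There is a constant $C$ such that, with $L=\log^Cn$,
$$(1-o(1))\,\rho(n^{2/r}/L)^{\frac{r-\tau}{2r}}\rho(n^{1/r}/L)^{\frac\tau r}\leq\frac{g_{r,r-1}(n)}{n^{1-2/r}}\leq(1+o(1))\,h(n^{2/r}L)^{\frac{r-\tau}{r}}\rho(n^{1/r}L)^{\frac\tau r}.$$
\end{theorem}

Apart from the factors $L$, the two sides differ only in that $\sqrt\rho$ is replaced by $h$. By \eqref{classical} these are within a factor of $4$ of each other. The bounds give the same constant if $\rho(k)\sim h(k)^2$, which we cannot decide.

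We turn to $s=1$. Let $n_{r,s}(t)$ be the largest $n$ with $g_{r,s}(n)\leq t$. For real $a,b\geq1$, let
$$M(a,b)=R(\lfloor a\rfloor+1,\lfloor b\rfloor+1)-1$$
be the largest order of a graph with $\omega\leq a$ and $\alpha\leq b$. Fox, Grinshpun, and Pach conjectured that the lower bounds in the next theorem, which come from their product construction, are equalities. This is true for $t=2$ \cite{CG} and $t=3$ \cite{LMSSS}. For $t=4$, Magnant and Schiermeyer \cite{MS} showed that it is true if and only if $R(5,5)\neq43$. The best general upper bound that we know of is $n_{r,1}(t)<2^{2r(t-1)-3}$ for $r\geq3$ and $t\geq4$, due to Li, Broersma, and Wang \cite{LBW}. It exceeds the conjectured value by a factor exponential in $rt$.

\begin{theorem}\label{mono}
There is an absolute constant $C$ such that, for all integers $r,t\geq2$,
\begin{align*}
M(t,t)^{r/2}&\leq n_{r,1}(t)\leq C^rM(t,t)^{r/2}&&\text{if $r$ is even,}\\
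t\,M(t,t)^{(r-1)/2}&\leq n_{r,1}(t)\leq C^rt^{12}M(t,t)^{(r-1)/2}&&\text{if $r$ is odd.}
\end{align*}
Consequently, for fixed $r$ and large $n$, we have $h(n^{1/\lfloor r/2\rfloor}/\log^{13}n)\leq g_{r,1}(n)\leq h(n^{1/\lfloor r/2\rfloor})$.
\end{theorem}

We do not prove the exact conjecture, and there is an obstacle even to replacing $t^{12}$ by $t$. A product of two colorings shows that $n_{3,1}(t)\geq M(t,t/2)M(2,t)$; for $t=4$ this is the bound $169$ behind the result of \cite{MS}. Since $M(2,t)=\Omega(t^2/\log t)$ \cite{K}, the replacement would imply $M(t,t)/M(t,t/2)=\Omega(t/\log t)$. We know of no proof that this ratio tends to infinity.

Finally, we let the number of colors grow. For $s\geq2$ and $r,t>s$, it is shown in \cite{LBW} that $n_{r,s}(t)<2^{2r(t-1)/s+1}$, and that $n_{r,s}(t)\geq2^r$ if $t\geq2^s$.

\begin{theorem}\label{growing}
Fix $s\geq2$. For all integers $r,t>s$, with implied constants depending only on $s$,
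$$\log n_{r,s}(t)=\begin{cases}\Theta(\log r)&\text{if }t<2^s,\\[2pt]
\Theta\left(r\log t\cdot\min\left\{r,\dfrac{\log t}{\log\log t}\right\}\right)&\text{if }t\geq2^s.\end{cases}$$
\end{theorem}

Thus the estimate $g_{r,s}(n)=n^{\Theta(1/r^2)}$ persists until $r$ has order $(\log n/\log\log n)^{1/3}$, and no further.

Section \ref{secprod} collects facts about product colorings, and Section \ref{secweight} proves the weighted Ramsey's theorem. The upper bounds in Theorems \ref{main} and \ref{exceptional} are proved in Section \ref{secupper}. Section \ref{secweak} introduces the random vertex and recovers the power of $n$, and Section \ref{seclower} gives the tight lower bounds. Theorems \ref{mono} and \ref{growing} are proved in the last two sections. Logarithms are to base $2$. In Sections \ref{secupper} and \ref{seclower}, $n$ is large and implied constants may depend on $r$.

\section{Lexicographic product colorings}\label{secprod}

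For a coloring $F$ and a set $S$ of colors, let $g_S(F)$ be the largest order of a vertex set whose edges all have colors in $S$. When $F$ is understood, $g_S(U)$ denotes this quantity for the restriction of $F$ to a vertex set $U$. The \emph{lexicographic product} $F_1\otimes F_2$ is obtained by replacing each vertex of $F_1$ by a copy of $F_2$. The edges between two copies inherit the color of the corresponding edge of $F_1$.

\begin{lemma}[{\cite[Section 2]{FGP}}]\label{product}
If $F_1$ and $F_2$ are Gallai colorings, then so is $F_1\otimes F_2$, and $g_S(F_1\otimes F_2)=g_S(F_1)g_S(F_2)$ for every $S$.
\end{lemma}

We will need a few standard estimates for $M$.

\begin{lemma}\label{facts}
For real $a,b,a',b'\geq1$ and $t\geq10$, the following hold.
\begin{enumerate}
\item[(i)] $M(a,b)M(a',b')\leq M(aa',bb')$.
\item[(ii)] $M(a,b)\leq4^{\sqrt{ab}}$.
\item[(iii)] $M(a,b)\leq(ab)^{\lfloor\min(a,b)\rfloor}$.
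\item[(iv)] $M(t,t/10)\leq2^{0.49t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{product}, and (ii) from \eqref{classical}. For integers $p\geq q\geq1$, the Erd\H{o}s--Szekeres bound gives $M(p,q)<\binom{p+q}q$. If $q\geq2$, this is at most $(p+1)^q\leq(pq)^q$. As $M(p,1)=p$, we obtain (iii). By the binomial theorem, $\binom{p+q}q\leq(11/10)^p11^q$. Since $1.1\cdot11^{1/10}<2^{0.49}$, we obtain (iv).
\end{proof}

\section{A weighted Ramsey's theorem}\label{secweight}

The idea of giving each vertex a red weight and a blue weight is from \cite[Section 4]{FGP}. The version below differs from theirs in two ways. It involves the true Ramsey numbers, and it has exactly $1$ on the right-hand side, so it can be applied at every level of a tree of any depth.

Consider a red-blue coloring of the edges of $K_k$ in which each vertex $v$ has real weights $a_v,b_v\geq1$. Call the weights \emph{admissible} if $\sum_{v\in K}1/a_v\leq1$ for every red clique $K$ and $\sum_{v\in K}1/b_v\leq1$ for every blue clique $K$.

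\begin{lemma}\label{weighted}
Admissible weights satisfy
\begin{equation}\label{wa}
\sum_v\frac1{(a_vb_v)^3\min\{M(a_v,b_v),k\}}\leq1.
\end{equation}
If in addition $a_v,b_v\leq t$ for all $v$, then
\begin{equation}\label{wb}
\sum_v\frac1{\min\{(a_vb_v)^3M(a_v,b_v),\,64M(t,t)\}}\leq1.
\end{equation}
\end{lemma}

\begin{proof}
Let $V_{p,q}$ consist of the vertices with $\lfloor a_v\rfloor=p$ and $\lfloor b_v\rfloor=q$. By admissibility it has no red clique of order $p+1$ and no blue clique of order $q+1$. Hence $|V_{p,q}|\leq\min\{M(p,q),k\}$, and in particular $|V_{1,1}|\leq1$. Write $\Sigma$ for the sum in \eqref{wa}.

\medskip\noindent\textbf{Case 1:} $V_{1,1}$ is empty. The class $V_{p,q}$ contributes at most $(pq)^{-3}$ to $\Sigma$, so $\Sigma\leq\zeta(3)^2-1<1/2$. If all weights are at most $t$, then monochromatic cliques have order at most $t$, so $k\leq M(t,t)$. The sum in \eqref{wb} is then at most $\Sigma+1/64<1$.

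\medskip\noindent\textbf{Case 2:} $V_{1,1}=\{u\}$. Put $\delta_1=1-1/a_u$, $\delta_2=1-1/b_u$, and $\delta=\delta_1+\delta_2$, so $0\leq\delta_1,\delta_2<1/2$. A red neighbor $v$ of $u$ has $1/a_v\leq\delta_1$. Thus it lies in a class $V_{p,q}$ with $p\geq2$, and $(a_vb_v)^{-3}\leq\delta_1p^{-2}q^{-3}$. The red neighbors therefore contribute at most $(\zeta(2)-1)\zeta(3)\delta_1\leq0.78\delta_1$ to $\Sigma$. Likewise, the blue neighbors contribute at most $0.78\delta_2$. The vertex $u$ contributes
$$(1-\delta_1)^3(1-\delta_2)^3\leq(1-\delta/2)^6\leq1-\tfrac{63}{64}\delta,$$
where the last inequality is by convexity on $[0,1]$. Hence $\Sigma\leq1-\delta/5$, proving \eqref{wa}.

Now suppose all weights are at most $t$. In the red neighborhood of $u$, red cliques have order at most $\delta_1t$ and blue cliques have order at most $t$. If this neighborhood is nonempty, take $\lfloor1/\delta_1\rfloor\geq1/(2\delta_1)$ copies of it and join them in red. The result has no monochromatic clique of order greater than $t$, so $u$ has at most $2\delta_1M(t,t)$ red neighbors. The same argument applies to blue, so $k-1\leq2\delta M(t,t)$. Since $(a_ub_u)^3<64$, the vertex $u$ contributes equally to \eqref{wa} and \eqref{wb}. The sum in \eqref{wb} is therefore at most $\Sigma+2\delta/64\leq1$.
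\end{proof}

\section{Upper bound for many colors}\label{secupper}

We use the same pairs of colors as the constructions in \cite{FGP}. The new point is that a graph attaining $\rho$ may have $\omega\neq\alpha$. We correct this imbalance by changing the orders of the factors.

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Take $C>2r$, and let $G$ be a graph on at least $NL$ vertices with $\omega(G)=a$, $\alpha(G)=b$, and $ab=\rho(NL)$. Put $\lambda=\sqrt{a/b}$. By \eqref{classical}, both $\lambda$ and $1/\lambda$ are at most $2\log n$. For colors $i<j$ put $\sigma_{ij}=1$ and $\sigma_{ji}=-1$, and let $d_i=\sum_{j\neq i}\sigma_{ij}$. Define
$$m_{ij}=\left\lceil N\lambda^{-(d_i+d_j)/(s-1)}\right\rceil.$$
These numbers tend to infinity and are at most $NL$. As $\sum_id_i=0$, their product over all $i<j$ is at least $n$.

For each $i<j$, take an induced subgraph of $G$ on $m_{ij}$ vertices, and give its edges color $i$ and its nonedges color $j$. Let $F$ be the product of these colorings, and let $S$ be a set of $s$ colors. By Lemma \ref{product},
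$$g_S(F)\leq\prod_{\{i,j\}\subseteq S}m_{ij}\prod_{i\in S,\ j\notin S}\sqrt{ab}\,\lambda^{\sigma_{ij}}.$$
With $D=\sum_{i\in S}d_i$, the first product is $(1+o(1))N^{\binom s2}\lambda^{-D}$ and the second is $(ab)^{s(r-s)/2}\lambda^D$. Restricting $F$ to $n$ vertices completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{exceptional}]
Take $C\geq2$, and put $\rho_1=\rho(n^{1/r}L)$, $h_2=h(n^{2/r}L)$, and $\Lambda=(\rho_1^\tau h_2^{r-\tau})^{1/r}$. Let
$$m_1=\left\lceil n^{1/r}\sqrt{\rho_1/\Lambda}\,\right\rceil\leq n^{1/r}L,\qquad m_2=\left\lceil n^{2/r}h_2/\Lambda\right\rceil\leq n^{2/r}L.$$
Split the colors greater than $\tau$ into pairs. For each pair, take a $2$-coloring on $m_2$ vertices whose monochromatic cliques have order at most $h_2$. If $\tau=3$, also take a graph on $m_1$ vertices with $\omega\alpha\leq\rho_1$, and color three copies of it using the colors $(1,2)$, $(2,3)$, and $(3,1)$ for edges and nonedges.

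The product of these colorings has $n'=m_1^\tau m_2^{(r-\tau)/2}$ vertices, and $n\leq n'\leq(1+o(1))n$. A set missing a color greater than $\tau$ has order at most $n'h_2/m_2$. A set missing one of the first $\tau$ colors has order at most $n'\rho_1/m_1^2$. Both quantities are at most $(1+o(1))n^{1-2/r}\Lambda$.
\end{proof}

\section{Weak lower bound for many colors}\label{secweak}

Fix $1\leq s<r$ and a Gallai $r$-coloring on a set $V$ of $n\geq2$ vertices. Let $S$ range over the sets of $s$ colors and $P$ over the pairs of colors, and put $g=\max_Sg_S(V)$.

Applying Lemma \ref{gallai} repeatedly gives a tree of subsets of $V$, with root $V$ and with the singletons as leaves. Each internal node $U$ is partitioned into its children, and it has a pair of colors containing all colors that occur between its children. Call a node $W\neq V$ a \emph{step}. Write $W^+$ for its parent and $P_W$ for the pair of colors of $W^+$. A product over $W\ni x$ runs over the steps containing the vertex $x$. Define
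$$\nu(W)=\frac{|W^+|}{|W|},\qquad q_S(W)=\frac{g_S(W^+)}{g_S(W)}.$$
These ratios are at least $1$, and they telescope:
\begin{equation}\label{telescope}
\prod_{W\ni x}\nu(W)=n,\qquad\prod_{W\ni x}q_S(W)=g_S(V).
\end{equation}

The next lemma is the usual generalization of Kraft's inequality \cite{Kr}. It is immediate by induction on the height of the tree.

\begin{lemma}\label{kraft}
Suppose each step $W$ has a weight $z(W)\geq0$, and the weights of the children of each internal node have sum at most $1$. Then $\sum_{x\in V}\prod_{W\ni x}z(W)\leq1$. Equality holds if all these sums equal $1$.
\end{lemma}

Let $W$ be a step with $P_W=\{i,j\}$, where $i<j$. Define $a_W$ to be the geometric mean of $q_S(W)$ over the $\binom{r-2}{s-1}$ sets $S$ containing $i$ but not $j$. Define $b_W$ in the same way with $i$ and $j$ exchanged.

\begin{lemma}\label{admissible}
For each internal node $U$, the weights $a_W,b_W$ are admissible for the $2$-coloring induced on the children of $U$.
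\end{lemma}

\begin{proof}
Let $K$ be a set of children pairwise joined in color $i$. If $i\in S$, a union of sets using only colors in $S$, one from each member of $K$, again uses only colors in $S$. Hence $\sum_{W\in K}1/q_S(W)\leq1$. Average this over the sets $S$ containing $i$ but not $j$. The inequality of arithmetic and geometric means then gives $\sum_{W\in K}1/a_W\leq1$. The argument for color $j$ is the same.
\end{proof}

For the rest of this section assume $s\geq2$. For a vertex $x$, define
\begin{gather*}
N_P(x)=\prod_{W\ni x:\,P_W=P}\nu(W),\qquad
\Gamma_P(x)=\prod_{W\ni x:\,P_W=P}a_Wb_W,\qquad
\Gamma(x)=\prod_P\Gamma_P(x),\\
Y_S(x)=\prod_{P\subseteq S}N_P(x)\prod_{W\ni x:\,P_W\not\subseteq S}q_S(W).
\end{gather*}
In a product coloring with its natural tree, $N_P$ is the order of the factor with colors $P$, $\Gamma_P$ is the product of its two clique numbers, and $Y_S=g_S(V)$. In general, the last identity survives on average. Expectations below are over a uniformly random $x\in V$, and
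$$\eta=\binom{r-2}{s-1}\Big/\binom rs=\frac{s(r-s)}{r(r-1)}.$$

\begin{theorem}\label{average}
For every $S$, we have $\E Y_S=g_S(V)$. For every $x$, the geometric mean of the numbers $Y_S(x)$ is at least $n^\theta\Gamma(x)^\eta$. Consequently,
\begin{equation}\label{key}
g\geq n^\theta\,\E\,\Gamma^\eta.
\end{equation}
\end{theorem}

\begin{proof}
Put $z(W)=1/q_S(W)$ if $P_W\subseteq S$, and $z(W)=1/\nu(W)$ otherwise. If the pair of colors of a node $U$ lies in $S$, then $g_S(U)$ is the sum of $g_S(W)$ over its children. So the weights of the children of every internal node sum to $1$. By \eqref{telescope},
$$\prod_{W\ni x}z(W)=\frac{Y_S(x)}{n\,g_S(V)},$$
and Lemma \ref{kraft} gives the first assertion.

Each pair lies in $\binom{r-2}{s-2}=\theta\binom rs$ sets $S$, and $\prod_PN_P(x)=n$. For each step $W$, the product of $q_S(W)$ over the sets with $|S\cap P_W|=1$ is $(a_Wb_W)^{\binom{r-2}{s-1}}$. All other ratios are at least $1$, so the second assertion follows. Finally, $g$ is at least the expectation of the arithmetic mean of the $Y_S$, which gives \eqref{key}.
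\end{proof}

Since $\Gamma\geq1$, we recover the bound $g\geq n^\theta$ of \cite[Section 7]{FGP}. Their proof, like ours, works with the product over all $S$.

\section{Tight lower bound for many colors}\label{seclower}

We keep the notation of the previous section, with $2\leq s<r$ fixed. By \eqref{key}, it suffices to bound $\Gamma(x)$ from below for almost all $x$. We may assume
\begin{equation}\label{assume}
g\leq n^\theta\log^{r^2}n,
\end{equation}
as otherwise \eqref{classical} shows that the desired lower bounds hold.

\subsection{Typical vertices}

Put $w(W)=(a_Wb_W)^3M(a_W,b_W)$, and let $w_P(x)$ be the product of $w(W)$ over the steps $W\ni x$ with $P_W=P$. Fix $P$, and take $z(W)=1/w(W)$ if $P_W=P$ and $z(W)=1/\nu(W)$ otherwise. By Lemmas \ref{weighted} and \ref{admissible}, these weights satisfy the hypothesis of Lemma \ref{kraft}. Its conclusion reads
$$\E\left[N_P/w_P\right]\leq1.$$

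Call a vertex $x$ \emph{typical} if $Y_S(x)\leq g\log n$ for every $S$ and $N_P(x)\leq w_P(x)\log n$ for every $P$. By Theorem \ref{average} and Markov's inequality, all but $O(n/\log n)$ vertices are typical.

\begin{lemma}\label{typical}
For a typical vertex $x$, every $P$ and every $S$ satisfy
\begin{gather}
\Gamma_P(x)\geq\rho\left(N_P(x)/\log^{O(1)}n\right),\label{gain}\\
\sum_{P\subseteq S}\log N_P(x)=\theta\log n+O(\log\log n).\label{balance}
\end{gather}
Moreover, if $\Gamma_P(x)=O(1)$ then $N_P(x)=O(\log n)$.
\end{lemma}

\begin{proof}
We omit $x$ from the notation. Theorem \ref{average} and \eqref{assume} give
$$n^\theta\Gamma^\eta\leq\max_SY_S\leq n^\theta\log^{r^2+1}n,$$
so $\Gamma_P\leq\Gamma\leq\log^{O(1)}n$. Let $A$ and $B$ be the products of $a_W$ and of $b_W$ over the steps $W\ni x$ with $P_W=P$. Then $AB=\Gamma_P$, and Lemma \ref{facts}(i) gives
$$N_P\leq w_P\log n\leq\Gamma_P^3\,M(A,B)\log n.$$
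This proves the last assertion. It also shows that some graph on at least $N_P/\log^{O(1)}n$ vertices has $\omega\leq A$ and $\alpha\leq B$, which proves \eqref{gain}.

The sum in \eqref{balance} is at most $\log Y_S\leq\theta\log n+O(\log\log n)$. Its average over all $S$ is exactly $\theta\log n$. As the number of sets $S$ is bounded, the matching lower bound follows.
\end{proof}

\subsection{Proof of Theorem \ref{main} and its corollary}

The following lemma is a special case of Gottlieb's theorem on inclusion matrices \cite{Go}. We include the short proof.

\begin{lemma}\label{rank}
If $2\leq s\leq r-2$ or $(r,s)=(3,2)$, then the linear map $(y_P)_P\mapsto(\sum_{P\subseteq S}y_P)_S$ is injective.
\end{lemma}

\begin{proof}
For $s=2$ it is the identity. Otherwise, suppose all the sums vanish, and fix distinct colors $i,j$. Comparing $T\cup\{i\}$ with $T\cup\{j\}$ gives $\sum_{v\in T}(y_{iv}-y_{jv})=0$ for every $(s-1)$-subset $T$ of $[r]\setminus\{i,j\}$. Since $0<s-1<r-2$, the differences $y_{iv}-y_{jv}$ are all equal, and hence all zero. So $y$ is constant, and therefore zero.
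\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Let $x$ be typical, and put $y_P=\log(N_P(x)/N)$. By \eqref{balance}, each sum $\sum_{P\subseteq S}y_P$ is $O(\log\log n)$. The map in Lemma \ref{rank} has a left inverse depending only on $r$ and $s$, so each $y_P$ is $O(\log\log n)$. If $C$ is large enough, \eqref{gain} now gives $\Gamma(x)\geq\rho(N/L)^{\binom r2}$. Since $\eta\binom r2=s(r-s)/2$, it follows from \eqref{key} that
$$g\geq\left(1-O(1/\log n)\right)n^\theta\rho(N/L)^{s(r-s)/2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{limits}]
As $n$ grows, each of $\lceil N/L\rceil$ and $\lceil NL\rceil$ takes every large integer value, and its logarithm is asymptotic to $\log n/\binom r2$. After normalization, the two bounds in Theorem \ref{main} therefore both have the stated lower and upper limits.

For the last assertion, let $f(j)=\log\rho(2^{j/\binom r2})$ and let $X$ be a large power of $2$. The function $f$ is nondecreasing, and $f(3X)-f(X/2)=O(1)$ by \eqref{classical}. There is an integer $D=O(\log X)$ such that, whenever $j=\lfloor\log n\rfloor\in[X,2X]$,
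$$\log\frac{\rho(NL)}{\rho(N/L)}\leq f(j+D)-f(j-D).$$
The sum of the right-hand side over $j\in[X,2X]$ is $O(D)$, by telescoping. It therefore exceeds $X^{-1/2}$ for only $O(\sqrt X\log X)$ of these $j$. The exceptional values of $j$, taken over all $X$, form a set of density zero.
\end{proof}

\subsection{The case $s=r-1$}

Here \eqref{balance} no longer determines the numbers $N_P$. As in \cite{FGP}, we count the pairs for which $N_P$ is large.

\begin{proof}[Proof of the lower bound in Theorem \ref{exceptional}]
We have $\theta=1-2/r$ and $\eta=1/r$. Put $e=(r+\tau)/2$. By \eqref{key}, it suffices to show that each typical vertex satisfies
\begin{equation}\label{goal}
\Gamma\geq\rho(n^{2/r}/L)^{(r-\tau)/2}\rho(n^{1/r}/L)^\tau.
\end{equation}
We may assume $\Gamma\leq(2\log n)^{2e}$, since otherwise \eqref{goal} follows from \eqref{classical}. Applying \eqref{balance} to $S=[r]\setminus\{i\}$ gives
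\begin{equation}\label{degree}
\sum_{P\ni i}\log N_P=\frac2r\log n+O(\log\log n)\qquad\text{for every color }i.
\end{equation}

Let $H$ be the graph on $[r]$ whose edges are the pairs with $N_P\geq n^{1/r^3}$, and give the edge $P$ weight $\log N_P/\log n$. By \eqref{degree}, every weighted degree in $H$ is within $1/r^2$ of $2/r$. In particular, $H$ has no isolated vertex. If $r$ is even, it follows that $H$ has at least $e$ edges, with equality only for a perfect matching.

If $r$ is odd, then $H$ has a component of odd order $v\geq3$. This component is not bipartite: its two sides would have the same total weighted degree, whereas these totals differ by at least $2/r-v/r^2>0$. So the component has at least $v$ edges, and $H$ has at least $v+(r-v)/2\geq e$ edges. Equality holds only if $H$ consists of a triangle and a perfect matching on the other colors.

By \eqref{gain} and \eqref{classical}, every edge $P$ of $H$ has $\Gamma_P=\Omega(\log^2n)$. Our upper bound on $\Gamma$ therefore forces $H$ to have exactly $e$ edges, and forces $\Gamma_P=O(1)$ for every other pair. For these other pairs, Lemma \ref{typical} gives $N_P=O(\log n)$. Now \eqref{degree} shows that $\log N_P$ is within $O(\log\log n)$ of $\frac2r\log n$ on the edges of the matching, and of $\frac1r\log n$ on the edges of the triangle. For large enough $C$, another application of \eqref{gain} gives \eqref{goal}.
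\end{proof}

\section{Monochromatic cliques}\label{secmono}

\begin{proof}[Proof of Theorem \ref{mono}]
Write $M=M(t,t)$. For the lower bounds, take the product of $\lfloor r/2\rfloor$ extremal $2$-colorings on disjoint pairs of colors, together with a monochromatic $K_t$ in the last color if $r$ is odd.

For the upper bounds, consider a Gallai $r$-coloring on $n\geq2$ vertices whose monochromatic cliques have order at most $t$. Use the notation of Section \ref{secweak} with $s=1$. If $P_W=\{i,j\}$ with $i<j$, then $a_W=q_{\{i\}}(W)$ and $b_W=q_{\{j\}}(W)$. We call these the ratios of the colors $i$ and $j$ at $W$. They are at most $t$. Put
$$w(W)=\min\{(a_Wb_W)^3M(a_W,b_W),\,64M\},\qquad\mu(W)=\min(a_W,b_W).$$
By \eqref{wb} and Lemmas \ref{kraft} and \ref{admissible}, there is a vertex $x$ with $n\leq\prod_{W\ni x}w(W)$. From now on we consider only steps containing $x$. By \eqref{telescope}, the ratios of any one color have product at most $t$. By Lemma \ref{facts}(iii),
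\begin{equation}\label{crude}
w(W)\leq(a_Wb_W)^{3+\lfloor\mu(W)\rfloor}.
\end{equation}
In particular $n\leq t^{r(t+3)}$, which proves the theorem for bounded $t$. So assume $t$ is larger than a suitable absolute constant. We divide the steps into four classes.

\medskip\noindent\textbf{Class 1:} $\mu(W)>t/10$. As $(t/10)^2>t$, these steps have disjoint pairs of colors. Suppose there are $m$ of them. Their contribution to the product is at most $(64M)^m$. Call their $2m$ colors \emph{full}, and let $u=r-2m$ be the number of other colors. The remaining ratios of a full color have product less than $10$.

\medskip\noindent\textbf{Class 2:} $\mu(W)<10$. By \eqref{crude}, these steps contribute at most $(10^{2m}t^u)^{12}$. No step outside the first two classes involves a full color.

\medskip\noindent\textbf{Class 3:} $10\leq\mu(W)\leq\sqrt t$. By \eqref{crude}, these steps contribute at most $t^{u(3+\sqrt t)}$.

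\medskip\noindent\textbf{Class 4:} $\sqrt t<\mu(W)\leq t/10$. These steps have disjoint pairs of colors, so there are at most $\lfloor u/2\rfloor$ of them. By Lemma \ref{facts}(iv), each contributes at most $t^62^{0.49t}$.

\medskip
Put $C_0=64\cdot10^{24}$. If $u\leq1$, then the last two classes are empty, and $n\leq C_0^mt^{12u}M^m$. This is the required bound, because $u$ has the same parity as $r$. If $u\geq2$, then $u\leq3\lfloor u/2\rfloor$, and
$$n\leq(C_0M)^m\left(t^{51+3\sqrt t}\,2^{0.49t}\right)^{\lfloor u/2\rfloor}\leq C_0^mM^{m+\lfloor u/2\rfloor}=C_0^mM^{\lfloor r/2\rfloor}.$$
The second inequality holds for large $t$ by Erd\H{o}s's bound $M\geq2^{t/2}$.

For the last assertion, the product of $\lfloor r/2\rfloor$ colorings on disjoint pairs of colors gives the upper bound on $g_{r,1}(n)$. In particular, $t=g_{r,1}(n)$ is at most $2\log n$. The inequality $n\leq C^rt^{12}M(t,t)^{\lfloor r/2\rfloor}$ then gives $M(t,t)\geq n^{1/\lfloor r/2\rfloor}/\log^{13}n$, which is the lower bound.
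\end{proof}

\section{A growing number of colors}\label{secgrowing}

In this section we prove Theorem \ref{growing}. For the upper bounds, we consider a Gallai $r$-coloring on $n\geq2$ vertices with $g\leq t$, and use the tree of Section \ref{secweak}. Each node has at most $t$ children, since choosing one vertex from each child gives a set using at most two colors.

\begin{proof}[Proof of Theorem \ref{growing} for $t\geq2^s$]
The bound $g\geq n^\theta$ gives $\log n\leq r^2\log t$. For the other upper bound, \eqref{wa} and Lemmas \ref{kraft} and \ref{admissible} give a vertex $x$ with
$$n\leq\prod_{W\ni x}(a_Wb_W)^3\min\{M(a_W,b_W),t\}.$$
Put $\gamma=a_Wb_W$ and $Q=\log t/\log\log t\geq1$. We claim that
$$\log\min\{M(a_W,b_W),t\}\leq3Q\log\gamma.$$
If $\gamma<2$, the left-hand side is zero. If $2\leq\gamma<\log t$, it is at most $2\sqrt{\log t}\leq3Q$ by Lemma \ref{facts}(ii). If $\gamma\geq\log t$, it is at most $\log t\leq Q\log\gamma$. This proves the claim, so $\log n\leq6Q\log\Gamma(x)$. By \eqref{telescope},
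$$\Gamma(x)^{\binom{r-2}{s-1}}\leq\prod_Sg_S(V)\leq t^{\binom rs}.$$
As $\eta\geq1/r$, we obtain $\Gamma(x)\leq t^r$, and hence $\log n\leq6rQ\log t$.

For the lower bound, the product of $r$ monochromatic edges of distinct colors gives $n_{r,s}(t)\geq2^r$. This suffices when $t$ is bounded in terms of $s$. For larger $t$, put
$$m=\lfloor t^{1/s^2}\rfloor,\qquad D=\min\{r-1,\lfloor Q/(4s)\rfloor\}\geq1.$$
A union of $\lfloor r/(D+1)\rfloor$ disjoint cliques of order $D+1$ on $[r]$ has maximum degree $D$ and at least $rD/4$ edges. For each of its edges $P$, take a coloring of $K_m$ with the colors in $P$ whose monochromatic cliques have order at most $2\log m\leq\log t$. The product $F$ of these colorings has at least $m^{rD/4}$ vertices, and
$$g_S(F)\leq m^{\binom s2}(\log t)^{sD}\leq t^{1/2}t^{1/4}\leq t$$
for every set $S$ of $s$ colors. This gives the required lower bound.
\end{proof}

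\begin{proof}[Proof of Theorem \ref{growing} for $t<2^s$]
For the lower bound, follow \cite{LBW} and give the edge $ij$ of $K_{r+1}$ the color $\min(i,j)$. This is a Gallai coloring in which any $s+2$ vertices use $s+1$ colors, so $n_{r,s}(t)\geq r+1$.

For the upper bound, we first note that each vertex $x$ lies in at most $rt$ steps. Indeed, for each step $W\ni x$, choose a vertex of $W^+\setminus W$. It is joined to all of $W$ in a single color, and the chosen vertices for which this color is $i$ form a clique of color $i$.

Call an internal node \emph{minimal} if all its children are leaves, and let $\beta$ be the number of minimal nodes. Every internal node contains a minimal node, so there are at most $\beta rt$ internal nodes. Hence $n\leq\beta rt^2$. It follows that for some color $c$, at least $n/(rt)^2$ minimal nodes contain an edge of color $c$. Choose such an edge in each of them, and let $V'$ consist of one endpoint of each chosen edge. Any two minimal nodes are joined in a single color. Therefore
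$$|V'|\geq n/(rt)^2\qquad\text{and}\qquad g_{T\cup\{c\}}(V)\geq2g_T(V')\quad\text{for every }T\subseteq[r].$$
If $n>(rt)^{2s-2}$, we can carry out this reduction $s$ times in succession. This produces a set of $2^s>t$ vertices using at most $s$ colors, a contradiction. Hence $n_{r,s}(t)\leq(rt)^{2s-2}$, which completes the proof.
\end{proof}

\end{document}
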